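# Comparing discriminant algebras by functoriality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biesel and Gioia proved that their discriminant algebra is isomorphic to those of Loos and Rost, and that discriminant algebras in ranks at most 3 are unique up to unique isomorphism. We give a short proof over an arbitrary base ring. The isomorphisms come from applying Loos's or Rost's construction to the linear map that sends an element to its list of formal conjugates. They are therefore ring homomorphisms from the start, and the only discriminant that must be computed is the one attached to $\mathbb Z^n$.

## 1. Introduction

Rings are commutative and unital. A *rank-$n$ algebra* over $R$ is an $R$-algebra $A$ that is locally free of rank $n$. For a tuple $a=(a_1,\dots,a_n)$ write $\wedge a=a_1\wedge\dots\wedge a_n$. The discriminant form of $A$ is the bilinear form on $\Lambda^nA$ given by
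$$\delta_A(\wedge a,\wedge b)=\det\bigl(\operatorname{Tr}(a_ib_j)\bigr).$$

Let $L$ be an invertible $R$-module. A *quadratic algebra oriented by $L$* is an $R$-algebra $D$ with an exact sequence
$$0\to R\to D\xrightarrow{\ \pi\ }L\to0 .$$
Equivalently, it is a rank-2 algebra with an isomorphism $\Lambda^2D\to L$, $1\wedge x\mapsto\pi x$. If $\pi x$ is a basis of $L$, then $D=R[x]/(x^2-bx+c)$, and the discriminant in this basis is $b^2-4c$. By the five lemma, an algebra homomorphism commuting with the maps $\pi$ is bijective. We call it an *oriented isomorphism*.

A *discriminant algebra in rank $n$* assigns to each rank-$n$ algebra $A$, over each ring, a quadratic algebra oriented by $\Lambda^nA$ with discriminant form $\delta_A$. The assignment must be functorial for isomorphisms and base change. An *isomorphism* of discriminant algebras is a natural family of oriented isomorphisms. These are the definitions of [BG2, §1].

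We compare three constructions, all recalled below: Rost's algebra $\operatorname{Ro}$ for $n=3$ [R], Loos's algebra $\operatorname{Dis}$ [L2], and Biesel and Gioia's algebra $\Delta$ for $n\ge2$ [BG1].

**Theorem 1** (Biesel–Gioia [BG2]).

(a) *There are isomorphisms of discriminant algebras $\operatorname{Dis}\cong\Delta$ in every rank $n\geq 2$, and $\operatorname{Ro}\cong\Delta$ in rank $3$.*

(b) *In each rank $n\le3$ a discriminant algebra exists, and there is exactly one isomorphism between any two.*

**The previous proof.** The only earlier proof I know is that of [BG2]. It writes down a module map $\operatorname{Dis}(A)\to\Delta(A)$ and checks that it preserves traces and norms. This requires:

- a parity count of perfect matchings, to show that a determinant plus a Pfaffian is divisible by 2 (Lemma 5.9);
- proofs that the resulting formula is multilinear, alternating and independent of choices (Theorem 5.12);
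- a norm computation based on a determinant identity (Theorem 5.13 and Lemma A.3);
- in odd rank, the separate theorem $\Delta(R\times A)\cong\Delta(A)$ of [BG1].

The isomorphism with Rost's algebra is deduced there from (b), and its explicit form takes a further calculation with trace identities (§A.1).

**What is new.** Theorem 2 replaces all of these steps by one argument. It shows that any construction that depends functorially on the unit, the trace and the quadratic trace, and has the right discriminant on $\mathbb Z^n$, is isomorphic to $\Delta$. This covers even rank, odd rank and Rost's construction together.

For (b) we keep the idea of [BG2, §3], but carry it out once for all four ranks (§5). Section 6, which is not needed for Theorem 1, recovers the explicit formulas of [BG2]. We quote only the construction of the objects being compared, and use no result proved in [BG2].

Quadratic trace modules, and the idea of defining discriminant algebras on them, are due to Loos [L2]. Formal conjugates are used in [F], [BS] and [BG1]. Splitting a determinant into its even and odd terms is the device in Schur's proof of Stickelberger's congruence; see [ABV].

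## 2. The algebra $\Delta$

Let $A$ be a rank-$n$ algebra over $R$, with $n\ge2$. Define $s_k\colon A\to R$ by
$$\operatorname{Nm}(\lambda+a)=\sum_k s_k(a)\lambda^{n-k}.$$
Then $s_1$ is the trace, and $s_2$ is a quadratic form with polar form $s_1(a)s_1(b)-s_1(ab)$.

Put
$$T=A^{\otimes n},\qquad S=T^{\mathfrak S_n}.$$
The *formal conjugates* of $a\in A$ are the tensors $a^{(i)}=1\otimes\dots\otimes a\otimes\dots\otimes1$, with $a$ in position $i$. Let $e_k(a)\in S$ be their $k$th elementary symmetric function.

The *Ferrand homomorphism* $\Phi\colon S\to R$ is the $R$-algebra homomorphism that sends $a^{\otimes n}$ to $\operatorname{Nm}(a)$, and continues to do so after every base change. It commutes with base change and satisfies $\Phi(e_k(a))=s_k(a)$ [BG1, §§2–3]. By definition,
$$\Delta(A)=T^{\mathfrak A_n}\otimes_{S,\Phi}R,$$
where $\mathfrak A_n$ is the alternating group. This is a discriminant algebra [BG1, Theorems 4.1 and 6.1]. Its orientation sends the class of
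$$\gamma(a)=\sum_{\sigma\in\mathfrak A_n}a_1^{(\sigma1)}\cdots a_n^{(\sigma n)}\qquad(a\in A^n)$$
to $\wedge a$.

## 3. The comparison theorem

Fix $n\ge2$. A *quadratic trace module* $X=(R,M,1,t,q)$ of rank $n$ consists of a locally free $R$-module $M$ of rank $n$, a unimodular element $1\in M$, a linear form $t$ and a quadratic form $q$, such that
$$t(1)=n,\qquad q(x+r1)=q(x)+(n-1)\,r\,t(x)+\tbinom n2r^2\quad(x\in M,\ r\in R).\tag{1}$$
Every rank-$n$ algebra is one, with $t=s_1$ and $q=s_2$.

A *morphism* $u\colon X\to X'$ consists of a ring homomorphism $\rho\colon R\to R'$ and a $\rho$-semilinear map $u\colon M\to M'$ such that
$$u(1)=1,\qquad t'\circ u=\rho\circ t,\qquad q'\circ u=\rho\circ q.$$
It is essential that the induced map $R'\otimes_RM\to M'$ **need not be invertible**.

An *oriented functor* $F$ assigns to each $X$ of rank $n$ a quadratic $R$-algebra $F(X)$ oriented by $\Lambda^nM$. To each morphism it assigns, functorially, a ring homomorphism $F(u)\colon F(X)\to F(X')$ that extends $\rho$ and satisfies
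$$\pi\circ F(u)=\Lambda^nu\circ\pi.\tag{2}$$
The five lemma shows that $F$ commutes with base change: if $R'\otimes_RM\to M'$ is bijective, so is $R'\otimes_RF(X)\to F(X')$.

**Theorem 2.** *Let $F$ be an oriented functor in rank $n\ge 2$ such that $F(\mathbb Z^n)$ has discriminant $1$. Then there are oriented isomorphisms $F(A)\to\Delta(A)$, natural in the rank-$n$ algebra $A$.*

*Proof.* **Step 1: split algebras.** Let $\omega$ be the wedge of the standard basis of $\mathbb Z^n$. Write $F(\mathbb Z^n)=\mathbb Z[x]/(x^2-bx+c)$ with $\pi x=\omega$. Since $b^2-4c=1$, the roots $(b\pm1)/2$ are integers differing by $1$. Evaluation at these roots identifies $F(\mathbb Z^n)$ with $\mathbb Z\times\mathbb Z$. By base change we obtain, naturally in the ring $B$,
$$F(B^n)=B\times B,\qquad \pi(y,y')=(y-y')\,\omega.\tag{3}$$

A permutation of the coordinates of $\mathbb Z^n$ induces a ring automorphism of $\mathbb Z\times\mathbb Z$, which is either the identity or the swap. By (2), it is the swap exactly when the permutation is odd. By base change the same holds over every $B$.

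**Step 2: two morphisms.** Given $A$, take $S\subseteq T$ as in §2. Consider the maps
$$A\xleftarrow{\ v\ }S\otimes_RA\xrightarrow{\ u\ }T^n,$$
$$v(s\otimes a)=\Phi(s)a,\qquad u(s\otimes a)=(sa^{(1)},\dots,sa^{(n)}).$$
The map $u$ has the following symmetry:

$(\ast)$ applying $\sigma\in\mathfrak S_n$ to each coordinate of $u(x)$ is the same as permuting the coordinates by $\sigma$.

Hence $t=s_1\circ u$ and $q=s_2\circ u$, which are elementary symmetric functions of these coordinates, take values in $S$. They inherit (1) from the $T$-algebra $T^n$. So, with base point $1\otimes1$, they make $S\otimes_RA$ a quadratic trace module $X_A$ over $S$. By construction, $u$ is a morphism over the inclusion $S\to T$.

We have $t(1\otimes a)=e_1(a)$ and $q(1\otimes a)=e_2(a)$, and $\Phi$ sends these to $s_1(a)$ and $s_2(a)$. Thus $v$ preserves $t$, $q$ and the polar form of $q$ on the subgroup $1\otimes A$. This subgroup spans $X_A$ over $S$, so $v$ is a morphism over $\Phi$. It is a base change, and therefore $F(v)$ induces an identification
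$$F(X_A)\otimes_{S,\Phi}R=F(A).\tag{4}$$

**Step 3: the homomorphism.** Using (3), write
$$F(u)=(h,h')\colon F(X_A)\to T\times T .$$
Both $h$ and $h'$ are $S$-algebra homomorphisms. Apply $F$ to $(\ast)$ and use Step 1. This gives $\sigma h=h$ for even $\sigma$, and $\sigma h=h'$ for odd $\sigma$. In particular $h$ takes values in $T^{\mathfrak A_n}$. Tensoring along $\Phi$ and using (4), we obtain an $R$-algebra homomorphism
$$\theta_A=h\otimes_SR\colon F(A)\to\Delta(A).$$
It is natural in $(R,A)$, because $S$, $T$, $X_A$, $u$ and $v$ are.

**Step 4: it is oriented.** Let $a\in A^n$, and choose $x\in F(X_A)$ with $\pi x=1\otimes\wedge a$. Let $\tau$ be a transposition. By (2) and (3),
$$h(x)-\tau h(x)=h(x)-h'(x)=\det\bigl(a_i^{(j)}\bigr)=\gamma(a)-\tau\gamma(a).$$
So $h(x)-\gamma(a)$ is fixed by $\tau$ as well as by $\mathfrak A_n$, and hence lies in $S$. Its class in $\Delta(A)$ lies in $R$. Consequently
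$$\pi\theta_A(x\otimes1)=\wedge a=\pi(x\otimes1).$$
Such elements $x\otimes1$, together with $1$, span $F(A)$. Thus $\theta_A$ commutes with $\pi$, and is an oriented isomorphism. ∎

## 4. Proof of Theorem 1(a)

We recall the definitions of Rost and Loos, with the conventions of [BG2, §§4–5], and check the hypotheses of Theorem 2.

### Shifts

Let $D$ be oriented by $L$, and let $\beta$ be a bilinear form on $L$. The *shift* $D+\beta$ is the same oriented module with the product
$$x\star y=xy-\beta(\pi x,\pi y).$$
Locally this replaces $x^2-bx+c$ by $x^2-bx+c+\beta(\pi x,\pi x)$. It therefore preserves traces and subtracts $4\beta$ from the discriminant.

For a quadratic trace module $X$, write $q(x,y)$ for the polar form of $q$ and put
$$\delta_X(\wedge x,\wedge y)=\det\bigl(t(x_i)t(y_j)-q(x_i,y_j)\bigr).$$
For an algebra this is $\delta_A$. Morphisms preserve $\delta_X$. Hence, if $F$ is an oriented functor and $k\in\mathbb Z$, then $X\mapsto F(X)+k\delta_X$ is an oriented functor too.

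### Rost's algebra

Let $n=3$. By (1), the form $Q=t^2-3q$ descends to the rank-2 module $M/R1$. For an algebra it is $Q(a)=s_1(a^2)-s_2(a)$. Its even Clifford algebra $C_0(Q)$ is oriented by $\pi(\dot x\dot y)=1\wedge x\wedge y$, where $\dot x$ is the class of $x$. Rost's algebra is
$$\operatorname{Ro}(X)=C_0(Q)-\delta_X .$$
Clifford algebras are functorial for all form-preserving maps, so $\operatorname{Ro}$ is an oriented functor.

For the standard basis $\varepsilon_i$ of $\mathbb Z^3$ we have $Q(\varepsilon_i)=1$ and $Q(\varepsilon_i,\varepsilon_j)=-1$ for $i\ne j$. Thus $z=\dot\varepsilon_1\dot\varepsilon_2$ satisfies $\pi z=\omega$ and $z^2=-z-1$. After the shift, $z\star z=-z$, so the discriminant is $1$. Theorem 2 gives $\operatorname{Ro}\cong\Delta$.

### Loos's algebra

First let $n$ be even, and let $q$ be a quadratic form on a locally free module $M$ of rank $n$. A *representative* of $q$ is a bilinear form $f$ with $f(x,x)=q(x)$. One exists because $M$ is projective. For $x\in M^n$, let $f[x]=(f(x_i,x_j))$ be the Gram matrix.

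Loos [L1] constructs a quadratic algebra $\mathfrak D(q)$ oriented by $\Lambda^nM$, with a linear section $z_f$ of $\pi$ for each representative $f$. Its defining formulas are
$$\begin{gathered}
\operatorname{Tr}z_f(\wedge x)=p(f[x]),\qquad \operatorname{Nm}z_f(\wedge x)=\nu(f[x]),\\
z_f(\wedge x)-z_g(\wedge x)=\kappa(f[x],g[x]).
\end{gathered}\tag{5}$$
Here $p(G)$, $\nu(G)$ and $\kappa(G,H)$ are the integer polynomials, in the entries of $G$ and of the alternating matrix $G-H$, determined by
$$\begin{gathered}
p(G)=\operatorname{Pf}(G-G^{\top}),\qquad 2\kappa(G,H)=p(G)-p(H),\\
p(G)^2-4\nu(G)=(-1)^{n/2}\det(G+G^{\top}).
\end{gathered}\tag{6}$$

Functoriality uses only the fact that the right sides of (5) are integer polynomials in Gram matrices. This shows at once that $\mathfrak D$ commutes with base change. Next let $u\colon(M,q)\to(M',q')$ be a linear, form-preserving map of rank-$n$ modules over the same ring. Choose a representative $f'$ of $q'$. Its pullback $f$ represents $q$, and $f[x]=f'[ux]$. Define a linear map $\mathfrak D(u)$ by
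$$1\mapsto1,\qquad z_f(\wedge x)\mapsto z_{f'}(\wedge ux).$$
It satisfies (2), and it is independent of $f'$ by the second line of (5). It is a ring homomorphism by the first line: locally take $x$ to be a basis, and note that the generator $z_f(\wedge x)$ and its image have the same characteristic polynomial.

These maps commute with composition and base change, because pullback of bilinear forms does. A general morphism is a base change followed by a linear map. So $\mathfrak D$ is an oriented functor, and hence so is Loos's algebra
$$\operatorname{Dis}(X)=\mathfrak D(q)+(-1)^{n/2+1}\lfloor n/4\rfloor\,\delta_X .$$

On $\mathbb Z^n$ the polar form of $s_2$ has matrix $J-I$, where $J$ is the all-ones matrix. The eigenvalues of $J-I$ are $n-1,-1,\dots,-1$, so its determinant is $1-n$. By (6), the discriminant of $\operatorname{Dis}(\mathbb Z^n)$ is
$$(-1)^{n/2}\bigl(1-n+4\lfloor n/4\rfloor\bigr)=1 .$$

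For odd $n$, Loos's definition is $\operatorname{Dis}(A)=\operatorname{Dis}(R\times A)$. To extend it to any $X$, apply the even-rank construction, which does not use the base point, to $R\oplus M$ with the forms
$$t^+(r,x)=r+t(x),\qquad q^+(r,x)=r\,t(x)+q(x).$$
For $X=A$ these are the forms $s_1$ and $s_2$ of $R\times A$. Since $\Lambda^{n+1}(R\oplus M)=\Lambda^nM$, we again have an oriented functor. Its value on $\mathbb Z^n$ is $\operatorname{Dis}(\mathbb Z^{n+1})$, which has discriminant $1$.

Theorem 2 now gives $\operatorname{Dis}\cong\Delta$ for all $n\ge2$. ∎

## 5. Proof of Theorem 1(b)

For existence, take $\Delta$ if $n=2,3$. If $n\le1$, then $\Lambda^nA=R$ and the discriminant is $1$, so take $R\times R$ with $\pi(y,y')=y-y'$.

**Lemma 3.** *Suppose that $2$ is a non-zerodivisor in $R$ and that $R/2R$ is a domain. Let $D,D'$ be quadratic $R$-algebras oriented by the same free module, with the same discriminant form. Then there is exactly one oriented isomorphism $D\to D'$.*

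*Proof.* Lift a basis element to $x\in D$ and $x'\in D'$, with traces $b,b'$ and norms $c,c'$. From $b^2-4c=b'^2-4c'$ we get $(b-b')^2\in2R$. Hence $b-b'=2r$ for a unique $r$, and $x'+r$ is the only lift in $D'$ with trace $b$. Its norm $c''$ satisfies $b^2-4c''=b^2-4c$, so $c''=c$. Thus $x\mapsto x'+r$ is an oriented isomorphism, and it is the only one. ∎

Call a basis of $A$ a *frame* if it begins with $1$; for $n=0$ take the empty basis. Frames exist Zariski-locally. For $n\le3$ there is a universal framed algebra $\mathcal A$ over a polynomial ring $U$ over $\mathbb Z$:

- For $n\le1$, take $U=\mathbb Z$.
- For $n=2$, take $U=\mathbb Z[b,c]$ and $\mathcal A=U[x]/(x^2-bx+c)$.
- For $n=3$, use the classical table (compare [GGS, Proposition 4.2]). Every frame is uniquely of the form $(1,x+r,y+s)$ with $r,s\in R$ and $xy\in R$. Write
$$xy=m,\qquad x^2=k+ax+by,\qquad y^2=l+cx+dy.$$
Associativity amounts to $x^2\cdot y=x\cdot xy$ and $x\cdot y^2=xy\cdot y$. These say exactly that $m=bc$, $k=-bd$ and $l=-ac$. So $U=\mathbb Z[a,b,c,d,r,s]$.

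Let $D,D'$ be discriminant algebras in rank $n\le3$. Lemma 3 gives a unique oriented isomorphism $\phi\colon D(\mathcal A)\to D'(\mathcal A)$. For every algebra $A$ with a frame $e$, it specializes to an oriented isomorphism $\phi_e\colon D(A)\to D'(A)$, natural in $(A,e)$.

Two frames $e,e'$ differ by an invertible matrix $g$ with first column $(1,0,\dots,0)^\top$. The universal algebra with two frames is therefore defined over $U[g_{ij}:j\ge2][1/\det g]$. Lemma 3 applies to this ring, so $\phi_e=\phi_{e'}$ there, and hence over every ring.

The maps $\phi_e$ thus glue to an isomorphism $D\to D'$. Any other isomorphism agrees with it on $\mathcal A$, hence on all framed algebras, and hence on all algebras. ∎

## 6. The explicit formulas

The proof of Theorem 1 is complete. We now check that our maps $\theta_A$ are those of [BG2, Theorems 4.7 and 5.13].

**Rost's algebra.** Take indices modulo 3. In $\operatorname{Ro}(\mathbb Z^3)=\mathbb Z\times\mathbb Z$, the element $z=\dot\varepsilon_i\dot\varepsilon_{i+1}$ satisfies $z\star z=-z$ and $\pi z=\omega$. Hence $z=(0,-1)$, and $\dot\varepsilon_{i+1}\dot\varepsilon_i=-1-z=(-1,0)$. Also $\dot\varepsilon_i\dot\varepsilon_i=(1,1)$. Taking first coordinates and using bilinearity gives
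$$h(\dot a\dot b)=\sum_ia^{(i)}b^{(i)}-\sum_ia^{(i+1)}b^{(i)}=e_1(ab)-\gamma(1,b,a).$$
So $\theta_A(\dot a\dot b)=s_1(ab)-\gamma(1,b,a)$ in $\Delta(A)$, as in [BG2].

**Loos's algebra, $n$ even.** Let $x\in M^n$, and let $G$ be any matrix representing the quadratic form $r\mapsto q(\sum r_ix_i)$ on $R^n$. Put
$$z(x,G)=z_f(\wedge x)+\kappa(G,f[x])\in\operatorname{Dis}(X).$$
By (6), the polynomial identity $\kappa(G,H)+\kappa(H,K)=\kappa(G,K)$ holds. So $z(x,G)$ is independent of $f$, and its formation commutes with morphisms. Its trace is $p(G)$, and its image under $\pi$ is $\wedge x$.

Let $P$ be the polynomial ring over $\mathbb Z$ in variables $x_i^{(k)}$ ($1\le i,k\le n$) and $f_{ij}$ ($i<j$). Take $x_i=(x_i^{(1)},\dots,x_i^{(n)})\in P^n$, and let $G$ be the representing matrix with entries $f_{ij}$ above the diagonal. Write $z(x,G)=(\Sigma,\Sigma')\in P\times P$. Then $\Sigma+\Sigma'=p(G)$ and $\Sigma-\Sigma'=\det(x_i^{(k)})$, so
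$$2\Sigma=\det\bigl(x_i^{(k)}\bigr)+\operatorname{Pf}(G-G^{\top}).$$
The divisibility by 2 in [BG2, Lemma 5.9] thus follows without any counting.

Finally, let $a\in A^n$ and let $f$ represent $s_2$ on $A$. Define $\chi\colon P\to T$ by $x_i^{(k)}\mapsto a_i^{(k)}$ and $f_{ij}\mapsto f(a_i,a_j)$. The matrix $\chi G$ has entries in $S$, and $\Phi(\chi G)=f[a]$. Hence the element $z(1\otimes a,\chi G)\in\operatorname{Dis}(X_A)$ is sent to $z_f(\wedge a)$ by $\operatorname{Dis}(v)$, and to $\chi(\Sigma)$ by $h$. So $\theta_A$ sends $z_f(\wedge a)$ to the class of $\chi(\Sigma)$, which is the definition of the map in [BG2].
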